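\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Eloc}{(\exists)^{\mathrm{loc}}}
\newcommand{\Aloc}{(\forall)^{\mathrm{loc}}}
\newcommand{\Asloc}{(\forall)^{\text{s-loc}}}

\title{A short proof of Bertrand's theorem\\ on surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zagryadskii, Kudryavtseva and Fedoseev that lists the central potentials with closed bounded orbits on surfaces of revolution without equators. The proof rests on an exact identity: a suitably weighted radial velocity obeys a harmonic equation up to one explicit term. Sturm comparison forces this term to vanish, and the same identity then shows that the orbits close. No period integral or series expansion is needed. All five versions of the closing condition are covered.
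\end{abstract}

\section{Introduction}

\subsection{Classical results}

In 1873 Bertrand \cite{Ber} showed that only two central attractions in the plane make all bounded non-radial orbits closed: those of Newton and Hooke. Four years later Darboux \cite{Dar} replaced the plane by an unknown surface of revolution and found two families of solutions. The first consists of analogues of Newton's potential on surfaces of constant curvature. The second consists of analogues of Hooke's potential and includes surfaces of variable curvature. Perlick \cite{Per} obtained this list for data of class $C^5$, and Santoprete \cite{San} showed that a surface carries at most two such potentials. The history is traced in \cite{AZ}.

These results assume that every parallel is a stable circular orbit. Zagryadskii, Kudryavtseva and Fedoseev \cite{ZKF} removed that assumption. For smooth surfaces without equators they proved that five natural versions of the problem are equivalent, and solved them. Their result, Theorems 5--8 of \cite{ZKF}, is reproved here in full.

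\subsection{Statement of the problem}

Let $S=(a,b)\times S^1$, where $-\infty\le a<b\le\infty$, carry the metric
\begin{equation}\label{metric}
\dd s^2=\dd r^2+f^2(r)\,\dd\varphi^2,\qquad f>0 .
\end{equation}
A parallel on which $f'=0$ is an \emph{equator}. A unit mass moves on $S$ in a potential $V(r)$, and its angular momentum $K=f^2\,\dd\varphi/\dd t$ is conserved. The functions $f$ and $V$ are $C^\infty$; for weaker assumptions see Remark~\ref{rem:smooth}. The terminology is that of \cite{ZKF}.

\begin{definition}\label{def:orbits}
An orbit is \emph{nonsingular} if $K\ne0$. It is \emph{bounded} if the motion exists for all time and stays in a compact set, \emph{closed} if the motion is periodic, and \emph{circular} if it is a parallel. A circular orbit with momentum $K_0$ is \emph{strongly stable} if the effective potential $V+K_0^2/(2f^2)$ has a nondegenerate minimum on it. It is \emph{orbitally stable} if its phase curve is orbitally stable within the level set $K=K_0$.
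\end{definition}

\begin{definition}\label{def:closing}
Consider the following conditions, in which all orbits are nonsingular.
\begin{itemize}
\item[$(\exists)$] Some orbit $\gamma$ is bounded and not circular.
\item[$(\forall)$] All bounded orbits are closed.
\item[$\Eloc$] Some circular orbit is strongly stable.
\item[$\Aloc$] For each strongly stable circular orbit $r=r_0$, $K=K_0$, there is $\varepsilon>0$ such that the bounded orbits with $|r-r_0|\le\varepsilon$, $|K-K_0|<\varepsilon$ are closed.
\item[$\Asloc$] The bounded orbits that have the momentum of $\gamma$ and stay within the range of $r$ on $\gamma$ are closed.
\end{itemize}
The potential is called
\begin{itemize}
\item \emph{closing} if $(\exists)$ and $(\forall)$ hold;
\item \emph{locally closing} if $\Eloc$ and $\Aloc$ hold;
\item \emph{semi-locally closing} if $(\exists)$, $\Aloc$ and $\Asloc$ hold;
\item \emph{strongly closing} if every parallel is a strongly stable circular orbit and $\Aloc$ holds;
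\item \emph{weakly closing} if the previous condition holds with ``orbitally stable'' in place of ``strongly stable'', including inside $\Aloc$.
\end{itemize}
\end{definition}

Condition $\Asloc$ applies to $\gamma$ itself, so it makes no difference whether one uses the range of $r$ on $\gamma$ or its closure.

\subsection{Earlier proofs and the idea of the present one}

Throughout, a dot denotes $\dd/\dd\varphi$. The Clairaut--Binet substitution, recalled in \S\ref{sec:general}, reduces the problem to the family of equations
\begin{equation}\label{family}
\ddot z+\rho(z)=\kappa\Psi(z),\qquad \kappa=K^{-2}>0 .
\end{equation}
Here $\rho$ encodes the metric and $\Psi$ the force. As Bertrand observed, closedness forces the period of the solutions to be a constant $2\pi/\beta$. Linearization at the equilibria then gives one relation between $\rho$ and $\Psi$. The difficulty is to find a second one.

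The closest earlier proof is that of \cite{ZKF}, which follows Bertrand and Darboux. It expresses the period integral through the two turning points and expands it to second order in the amplitude. This calculation involves fourth derivatives of the effective potential and ends with $3\Psi\Psi''=4(\Psi')^2$. A separate study of the effective potential and of the divergence of the period excludes degenerate minima.

Other methods are known in the plane. One may compute Birkhoff invariants \cite{FK} or treat the period as the datum of an inverse problem \cite{Tik,GBM}. The short proofs of Chin \cite{Chin} and of Ortega and Rojas \cite{OR} first reduce to a power law and then test it on orbits of extreme eccentricity, in the second case by means of Urabe's theory. On an unknown surface the first relation does not give a power law, so that reduction is not available.

We use instead the functions $u=\Psi^{-1/3}$ and $v=u(z)\dot z$. One differentiation of \eqref{family} gives
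\begin{equation}\label{key}
\ddot v+\omega(z)\,v=u''(z)\,\dot z^{\,3},\qquad
\omega=\rho'-\rho\,\Psi'/\Psi .
\end{equation}
The first relation is $\omega=\beta^2$. Between consecutive turning points $\dot z^3$ keeps its sign, so Sturm comparison gives the second relation, $u''=0$. Conversely, these two relations make $v$ a sinusoid, which proves that the solutions are periodic. The same comparison also excludes degenerate minima.

The equation $u''=0$ is equivalent to the equation $3\Psi\Psi''=4(\Psi')^2$ of \cite{ZKF}, and our passage from local to global by a maximal interval follows that paper. For $\Psi=z^{-3}$, identity \eqref{key} amounts to the classical linearization of the Ermakov--Pinney equation by the variable $z^2$ (cf.\ \cite{Pin}). We have not found the general identity, or this use of it, in the literature. The proof relies only on basic facts about ordinary differential equations.

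The results are stated in \S\ref{sec:results}, and \S\ref{sec:cone} illustrates the method on a cone. The family \eqref{family} is classified in \S\ref{sec:technical}, and the answer is transferred to surfaces in \S\ref{sec:general}.

\section{Statement of the results}\label{sec:results}

\subsection{Closing potentials on surfaces of revolution}

Put $Q_{c,d}(\theta)=\theta^2+c-d/\theta^2$. A \emph{Bertrand form} of the metric \eqref{metric} consists of real numbers $\mu>0$, $c$, $d$ and a smooth function $\theta(r)$, with $\theta\ne0$ and $\theta'>0$ everywhere, such that
\begin{equation}\label{form}
\dd s^2=\frac{\dd\theta^2}{Q_{c,d}(\theta)^2}+\frac{\dd\varphi^2}{\mu^2Q_{c,d}(\theta)} .
\end{equation}

\begin{theorem}[Zagryadskii, Kudryavtseva, Fedoseev]\label{main}
{\rm(A)} On any surface \eqref{metric}, with or without equators, the five closing properties are related by
\[
\text{closing}\Rightarrow\text{semi-locally},\qquad
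\text{strongly}\Rightarrow\text{weakly}\Rightarrow\text{semi-locally}\Rightarrow\text{locally}.
\]

{\rm(B)} Suppose that $S$ has no equators. Then the five properties are equivalent, and the metric has at most one Bertrand form. A potential is closing if and only if the metric has a Bertrand form with rational $\mu$ and the potential is one of
\begin{equation}\label{potentials}
\begin{aligned}
V_1&=-A|\theta|+B, &&\text{where } d=0,\ A>0,\\
V_2&=\frac{A}{2\theta^2}+B, &&\text{where } A(\theta^4+d)>0,
\end{aligned}
\end{equation}
with constants $A$ and $B$.

{\rm(C)} For the potential $V_i$ in {\rm(B)}, the function $r(\varphi)$ has minimal period $2\pi\mu/i$ on every bounded nonsingular noncircular orbit. On circular orbits
\begin{equation}\label{momentum}
K^2=\frac{A}{\mu^2\bigl(|\theta|^{i^2}+d\bigr)} .
\end{equation}
The force attracts towards the end of $S$ at which $f$ approaches its infimum; there $V_i$ approaches its infimum and $A|\theta|$ its supremum.
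\end{theorem}

In the next statement potentials are counted up to an additive constant and a positive factor.

\begin{corollary}[the number of closing potentials]\label{count}
Let $S$ have no equators.

{\rm(a)} A Bertrand form with $d=0$ exists if and only if $(f')^2-ff''=\xi^2$ for a constant $\xi>0$. Then $\mu=1/\xi$, $\theta=-f'/f$, the Gaussian curvature is $c$, and for $c=0$, $c>0$, $c<0$ respectively $f$ equals
\[
\pm\xi(r-r_0),\qquad
\frac{\xi}{\sqrt c}\sin\bigl(\sqrt c\,(r-r_0)\bigr),\qquad
\pm\frac{\xi}{\sqrt{-c}}\sinh\bigl(\sqrt{-c}\,(r-r_0)\bigr).
\]
If $\xi$ is rational, there are exactly two closing potentials, $V_1$ and $V_2$.

{\rm(b)} If the metric has a Bertrand form with $d\ne0$ and rational $\mu$, there is exactly one closing potential, $V_2$.

{\rm(c)} In all other cases there is none.
\end{corollary}

Let $S_{\mu,c,d}$ be the surface $\{\theta<0:\ Q_{c,d}>0,\ Q'_{c,d}\ne0\}\times S^1$ with the metric \eqref{form}. Fix a set $\Gamma\subset\RR^2$ that meets each set $\{(\lambda^2c,\lambda^4d):\lambda>0\}$ exactly once.

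\begin{corollary}[maximal surfaces]\label{maximal}
A surface without equators carries a closing potential if and only if it embeds isometrically in some $S_{\mu,c,d}$ with rational $\mu$, by a map $(r,\varphi)\mapsto(\vartheta(r),\varphi)$. The parameters and the embedding are unique. After multiplying the metric by a constant $\lambda^2$, $\lambda>0$, one can take $(c,d)\in\Gamma$. This point of $\Gamma$ is unique, and so is $\lambda$ unless $(c,d)=(0,0)$.
\end{corollary}

\subsection{The technical theorem}

Let $\rho$ and $\Psi$ be arbitrary smooth functions on an open interval $I$, and put $F_\kappa=\rho-\kappa\Psi$. Then \eqref{family} reads $\ddot z+F_\kappa(z)=0$. A solution is \emph{bounded} if it is defined on $\RR$ and stays in a compact subset of $I$. A point $z_0$ is a \emph{centre} for $\kappa$ if $F_\kappa(z_0)=0$ and $F'_\kappa(z_0)>0$.

\begin{definition}\label{def:psi}
The five closing properties of $\Psi$, relative to $\rho$, are obtained from Definition~\ref{def:closing} as follows. Orbits become solutions of \eqref{family}, and circular orbits become equilibria. Strongly stable circular orbits become centres, and orbitally stable ones become Lyapunov stable equilibria. The assertion that a family of orbits is closed becomes: \emph{the nonconstant solutions in the family are periodic, with pairwise commensurable periods}. In the \emph{rational} versions of the properties, these periods must be commensurable with $2\pi$.
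\end{definition}

\begin{theorem}[generalized technical theorem of Bertrand]\label{tech}
{\rm(A)} The implications of Theorem~{\rm\ref{main}(A)} hold for the five properties of $\Psi$, and also for their rational versions.

{\rm(B)} Suppose that $\rho$ has no zeros. Then the five properties are equivalent. They hold if and only if $\rho\Psi>0$ on $I$ and
\begin{equation}\label{answer}
\rho=\frac{x+Dx^{-3}}{\mu^2},\qquad \Psi=Cx^{1-i^2},\qquad x=z-\zeta,
\end{equation}
for some constants $\mu>0$, $\zeta\notin I$, $C$, $D$ and $i\in\{1,2\}$, with $D=0$ if $i=1$. The numbers $\mu,\zeta,D$ are determined by $\rho$.

In this case each point of $I$ is an equilibrium only for $\kappa=\rho/\Psi$, and it is then a centre. Every nonconstant bounded solution has minimal period $2\pi\mu/i$. Each of the rational versions holds if and only if, in addition, $\mu$ is rational.
\end{theorem}

Thus, up to a positive factor, there are two closing functions $\Psi$ if $\rho'$ is a positive constant, one if $\rho$ has the form \eqref{answer} with $D\ne0$, and none otherwise.

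\section{An example: the cone}\label{sec:cone}

This section only illustrates the method. Let $f=\xi r$, so that $\xi=1$ is the plane. Here $z=1/(\xi^2r)$ and $\rho=\xi^2z$. An attraction proportional to $r^{3m-2}$ corresponds to $\Psi=z^{-3m}$. Then $v=z^m\dot z$, and \eqref{key} becomes
\[
\ddot v+(3m+1)\xi^2\,v=m(m-1)\,z^{m-2}\dot z^{\,3}.
\]
Assume $\beta^2=(3m+1)\xi^2>0$. For $m=0$ (Newton) and $m=1$ (Hooke) the right side vanishes, and consecutive apsides are exactly $\pi/\beta$ apart. For any other $m$ the right side has a strict sign between consecutive apsides. By Sturm comparison the angle between them is never $\pi/\beta$, although it tends to $\pi/\beta$ near a circular orbit. So the angle is not constant, and the orbits cannot all be closed.

By Corollary~\ref{count}, the cone has two closing potentials if $\xi$ is rational and none otherwise.

\section{Proof of the technical theorem}\label{sec:technical}

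Denote by $z_{s,\kappa}$ the solution of \eqref{family} with $z(0)=s$, $\dot z(0)=0$, and put $U_\kappa=\int\rho\,\dd z-\kappa\int\Psi\,\dd z$. We use two standard observations.

\begin{itemize}
\item[(i)] The energy $\dot z^2/2+U_\kappa(z)$ is conserved. Hence centres are stable, and $z_{s,\kappa}$ stays in $(p,q)$ for all $\varphi$ whenever $p<s<q$ and $U_\kappa(s)<\min\{U_\kappa(p),U_\kappa(q)\}$.
\item[(ii)] By uniqueness, a nonconstant solution is even about each zero of $\dot z$, and these zeros are simple. Hence it is periodic exactly when $\dot z$ has two zeros, and its minimal period is twice the distance between consecutive zeros. Since the zeros are simple, this period depends continuously on $(s,\kappa)$.
\end{itemize}

We need three auxiliary statements. The second is the heart of the proof.

\begin{propos}[Sturm comparison]\label{sturm}
Let $\ddot y+g(\varphi)y=0$ with $g$ continuous, and let $0$ and $\pi/\beta$ be consecutive zeros of $y$. Then $g=\beta^2$ at some point strictly between them.
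\end{propos}

\begin{proof}
Integrating by parts twice,
\[
\int_0^{\pi/\beta}(\beta^2-g)\,y\sin\beta\varphi\,\dd\varphi
=\int_0^{\pi/\beta}(\ddot y+\beta^2y)\sin\beta\varphi\,\dd\varphi=0 .
\]
The factor $y\sin\beta\varphi$ has no zeros inside the interval, so $\beta^2-g$ has one.
\end{proof}

\begin{propos}[the identity]\label{identity}
On an interval where $\Psi\ne0$, let $u=\Psi^{-1/3}$ be the real root and put $\omega=\rho'-\rho\Psi'/\Psi=u^{-3}(u^3\rho)'$. For every $\kappa$ and every solution of \eqref{family} in this interval, $v=u(z)\dot z$ satisfies \eqref{key}.
\end{propos}

\begin{proof}
Write \eqref{family} as $u^3\ddot z+u^3\rho=\kappa$. Differentiating and dividing by $u^2$ gives
\[
u\dddot z+3u'\dot z\ddot z+\omega v=0 .
\]
On the other hand, $\ddot v=u\dddot z+3u'\dot z\ddot z+u''\dot z^3$.
\end{proof}

\begin{propos}[constancy of the period]\label{constant}
Let $\mathcal C$ be a nonempty connected set of pairs $(s,\kappa)$ for which the solutions $z_{s,\kappa}$ are nonconstant and periodic, with pairwise commensurable periods. Then they have a common minimal period $2\pi/\beta$. Suppose that $(p,\kappa_0)$ lies in the closure of $\mathcal C$ and $F_{\kappa_0}(p)=0$. Then $z_{s,\kappa}\to p$ uniformly as $(s,\kappa)\to(p,\kappa_0)$ in $\mathcal C$, and $F'_{\kappa_0}(p)=\beta^2$.
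\end{propos}

\begin{proof}
The minimal period is continuous on $\mathcal C$ and takes countably many values, so it is constant. Uniform convergence follows from continuous dependence on initial data and parameters over one period. For $z=z_{s,\kappa}$, the function $y=\dot z$ satisfies $\ddot y+F'_\kappa(z)y=0$. By Proposition~\ref{sturm}, $F'_\kappa=\beta^2$ somewhere in the range of $z$. Now pass to the limit.
\end{proof}

\begin{propos}[local technical theorem]\label{local}
Let $z_0$ be a centre for $\kappa_0$ at which $\Aloc$ holds. For $\kappa$ near $\kappa_0$, let $e(\kappa)$ be the unique zero of $F_\kappa$ near $z_0$, given by the implicit function theorem. Then there is $\beta>0$ such that

{\rm(a)} $F'_\kappa(e(\kappa))=\beta^2$ for all $\kappa$ near $\kappa_0$;

{\rm(b)} if $\rho(z_0)\ne0$, then $\omega=\beta^2$ and $u''=0$ near $z_0$.
\end{propos}

\begin{proof}
\emph{Step 1.} Take $\varepsilon$ as in $\Aloc$, so small that $U_{\kappa_0}(z_0)<U_{\kappa_0}(z_0\pm\varepsilon)$. Put
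\[
\mathcal C=\{(e(\kappa)+h,\kappa):\ |\kappa-\kappa_0|<\delta,\ 0<h<\delta\}.
\]
If $\delta$ is small, then $F_\kappa(s)>0$ and $U_\kappa(s)<U_\kappa(z_0\pm\varepsilon)$ for all $(s,\kappa)\in\mathcal C$. So the solutions $z_{s,\kappa}$ are nonconstant and, by (i), stay within $\varepsilon$ of $z_0$. By $\Aloc$, Proposition~\ref{constant} applies to $\mathcal C$. It gives a common minimal period $2\pi/\beta$ and proves (a).

\emph{Step 2.} If $\rho(z_0)\ne0$, then $\Psi(z_0)\ne0$. Every point $p$ of a small open interval $J\ni z_0$ equals $e(\kappa)$ for $\kappa=\rho(p)/\Psi(p)$, and for this $\kappa$ we have $F'_\kappa(p)=\omega(p)$. Hence $\omega=\beta^2$ on $J$.

\emph{Step 3.} Fix such $p$ and $\kappa$. For small $h>0$ the solution $z=z_{p+h,\kappa}$ stays in $J$. The function $v=u(z)\dot z$ has consecutive zeros $0$ and $\pi/\beta$, and \eqref{key} reads
\[
\ddot v+\Bigl(\beta^2-\frac{u''(z)}{u(z)}\,\dot z^2\Bigr)v=0 .
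\]
By Proposition~\ref{sturm}, $u''(z)\dot z^2$ vanishes at a point of $(0,\pi/\beta)$, where $\dot z\ne0$. Thus $u''$ has a zero in the range of $z$. This range shrinks to $p$ as $h\to0$, so $u''(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
Steps 1--3 prove (A), and apply equally to the rational versions. A closing function is obviously semi-locally closing.

\emph{Step 1: semi-locally closing implies locally closing.} We must find a centre. Let $\hat z$ be the solution in $(\exists)$, and let $\kappa$ be its parameter. By $\Asloc$ it is periodic. Its range is a segment $[p,q]$ with $U_\kappa(p)=U_\kappa(q)$ and $F_\kappa(p)<0<F_\kappa(q)$. Let $z_0$ be the least zero of $F_\kappa$ in $[p,q]$. For $p<s<z_0$ we have $F_\kappa(s)<0$ and $U_\kappa(s)<U_\kappa(p)$, so $z_{s,\kappa}$ is nonconstant and stays in $(p,q)$. By $\Asloc$, Proposition~\ref{constant} applies to $(p,z_0)\times\{\kappa\}$ and gives $F'_\kappa(z_0)=\beta^2>0$.

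\emph{Step 2: weakly closing implies semi-locally closing.} Condition $\Aloc$ holds because centres are stable. Take a stable equilibrium $p$ and the corresponding $\varepsilon$. For small $\eta>0$, the two solutions with $z(0)=p$, $\dot z(0)=\pm\eta$ stay within $\varepsilon$ of $p$ for $\varphi\ge0$. They are exchanged by $\varphi\mapsto-\varphi$, so they stay there for all $\varphi$. Either of them satisfies $(\exists)$ and $\Asloc$.

\emph{Step 3: strongly closing implies weakly closing.} It suffices to show that if $p$ is an equilibrium for $\kappa_1$, then it is a centre for $\kappa_1$. By hypothesis it is a centre for some $\kappa_0$. If $\kappa_1\ne\kappa_0$, then $\rho(p)=\Psi(p)=0$, so $e(\kappa)\equiv p$. By Proposition~\ref{local}(a), the affine function $\kappa\mapsto F'_\kappa(p)$ equals $\beta^2$ near $\kappa_0$. Hence it equals $\beta^2$ at $\kappa_1$ as well.

\emph{Step 4: necessity in} (B). Let $\rho$ have no zeros and let $\Psi$ be locally closing. The points that are centres for some $\kappa$ form the nonempty open set
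\[
G=\{z\in I:\ \rho\Psi>0,\ \omega>0\}.
\]
Let $J$ be a component of $G$. By Proposition~\ref{local}(b), on $J$ the function $\omega$ is a constant $\beta^2$ and $u$ is affine. Suppose that $J$ has an endpoint $p\in I$. Letting $z\to p$ in $u^3\Psi=1$ shows that $\Psi(p)\ne0$. By continuity $\rho(p)\Psi(p)>0$ and $\omega(p)=\beta^2$, so $p\in G$, a contradiction. Thus $J=I$, and on all of $I$
\[
\rho\Psi>0,\qquad u''=0,\qquad (u^3\rho)'=\beta^2u^3 .
\]
If $u$ is constant, then $\Psi$ is constant and $\rho=\beta^2(z-\zeta)$. Otherwise $u$ is a multiple of $x=z-\zeta$, so $\Psi=Cx^{-3}$ and $x^3\rho=\beta^2(x^4+D)/4$. This is \eqref{answer}, with $i=1$ or $i=2$ respectively and $\mu=i/\beta$. We have $\zeta\notin I$ because $\rho$ and $u$ have no zeros. Finally, $y=(z-\zeta)/\mu^2$ is the asymptote at infinity of the graph of the rational function $\rho$. So $\rho$ determines $\mu$ and $\zeta$, and then $D$.

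\emph{Step 5: sufficiency in} (B). Assume \eqref{answer} and $\rho\Psi>0$. Then $u''=0$ and $\omega=\beta^2$ with $\beta=i/\mu$. So each point is an equilibrium only for $\kappa=\rho/\Psi$, and is then a centre. By (i), nonconstant bounded solutions exist arbitrarily near each centre. For any nonconstant bounded solution, \eqref{key} becomes $\ddot v+\beta^2v=0$ with $v\not\equiv0$. Hence the zeros of $\dot z$ are spaced by $\pi/\beta$, and by (ii) the minimal period is $2\pi/\beta$.

Thus $\Psi$ is closing and strongly closing. Together with (A) and Step 4, this proves that the five properties are equivalent. The period $2\pi\mu/i$ is commensurable with $2\pi$ exactly when $\mu$ is rational, which gives the last assertion.
\end{proof}

\section{Motion on a general surface of revolution}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: reduction.} The equations of motion are
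\[
\frac{\dd^2r}{\dd t^2}=\frac{K^2f'}{f^3}-V',\qquad \frac{\dd\varphi}{\dd t}=\frac K{f^2}.
\]
For $K\ne0$, take $\varphi$ as the independent variable and put $z=-\int\dd r/f^2$. Then $\dd r/\dd t=-K\dot z$ and $\dd^2r/\dd t^2=-K^2\ddot z/f^2$. We obtain \eqref{family} with
\begin{equation}\label{dictionary}
\rho=\frac{f'}f=\frac{\dd}{\dd z}\,\frac1{2f^2},\qquad
\Psi=f^2V'=-\frac{\dd V}{\dd z}.
\end{equation}
On a compact annulus $|\dd\varphi/\dd t|$ is bounded above and away from zero. So bounded orbits correspond to bounded solutions, and orbitally stable circular orbits to stable equilibria. The effective potential is $K^2U_\kappa$ up to a constant, so strongly stable circular orbits correspond to centres. A noncircular orbit is closed exactly when $z(\varphi)$ has a period commensurable with $2\pi$.

Therefore $V$ has one of the five properties if and only if $\Psi$ has its rational version, and (A) follows from Theorem~\ref{tech}(A). From now on $S$ has no equators, that is, $\rho$ has no zeros. It remains to rewrite Theorem~\ref{tech}(B) in terms of $f$ and $V$.

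\emph{Step 2: the metric.} Formula \eqref{form} with $\theta'>0$ means that
\begin{equation}\label{theta}
\frac{\dd\theta}{\dd r}=\frac1{\mu^2f^2}=Q_{c,d}(\theta).
\end{equation}
The first equality says that $\theta=-(z-\zeta)/\mu^2$ for a constant $\zeta$. Given this, \eqref{dictionary} shows that the second equality holds for some $c$ exactly when
\[
\rho=-\tfrac12Q'_{c,d}(\theta)=-\theta-d/\theta^3 ,
\]
and $c$ is then unique. This is the formula \eqref{answer} for $\rho$, with $D=\mu^8d$. So Bertrand forms correspond bijectively to representations of $\rho$ as in \eqref{answer}. In particular there is at most one.

\emph{Step 3: the potential.} By \eqref{dictionary}, $\Psi=\mu^{-2}\,\dd V/\dd\theta$. So $\Psi=Cx^{1-i^2}$ says that $V$ is given by the formula for $V_i$ in \eqref{potentials}. For this potential
\[
\frac\Psi\rho=\frac{A}{\mu^2\bigl(|\theta|^{i^2}+d\bigr)} .
\]
Hence $\rho\Psi>0$ is the sign condition in \eqref{potentials}, which proves (B). On a circular orbit $K^2=\Psi/\rho$, which gives \eqref{momentum}. The period is given by Theorem~\ref{tech}(B). Finally, $V'f'=\rho\Psi/f>0$, and $V_i$ is a decreasing function of $A|\theta|$. This proves (C).
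\end{proof}

\begin{proof}[Proof of Corollaries~\ref{count} and~\ref{maximal}]
\emph{Step 1.} We have $\dd\rho/\dd z=(f')^2-ff''$. By Step 2 above, this is a positive constant $\xi^2$ exactly when there is a Bertrand form with $d=0$ and $\mu=1/\xi$. In that case $\theta=-\rho=-f'/f$, and \eqref{theta} becomes $f''=-cf$, $(f')^2+cf^2=\xi^2$. This gives the curvature and the listed functions $f$. For any Bertrand form, $\theta^4+d=-\rho\theta^3$ has constant sign, so exactly one sign of $A$ is admissible for $V_2$. The count now follows from Theorem~\ref{main}(B).

\emph{Step 2.} The function $Q_{c,d}$ is even, and $Q'_{c,d}(\theta)=-2\rho\ne0$. So a Bertrand form gives the embedding $\vartheta=-|\theta|$. Conversely, an embedding gives the Bertrand form in which $\theta$ is the increasing one of the functions $\pm\vartheta$. Existence and uniqueness therefore follow from Theorem~\ref{main}(B). Lastly,
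\[
Q_{\lambda^2c,\lambda^4d}(\lambda\theta)=\lambda^2Q_{c,d}(\theta).
\]
Hence $\theta\mapsto\theta/\lambda$ maps $S_{\mu,\lambda^2c,\lambda^4d}$ onto $S_{\mu,c,d}$ and multiplies lengths by $\lambda$. This proves the assertions about $\Gamma$.
\end{proof}

\begin{remark}
The identity also gives the shape of the orbits. For the potential $V_i$, the sinusoid $v$ is a constant multiple of $\dd(\theta^i)/\dd\varphi$. So on every nonsingular orbit $\theta^i=\alpha_0+\alpha_1\cos\bigl(i(\varphi-\varphi_0)/\mu\bigr)$ for some constants $\alpha_0,\alpha_1,\varphi_0$.
\end{remark}

\begin{remark}\label{rem:smooth}
The proof uses only $\rho\in C^1$ and $\Psi\in C^2$, so Theorem~\ref{main} holds for $f\in C^2$, $V\in C^3$. It also holds for $f\in C^3$, $V\in C^2$, which in the plane is the regularity assumed in \cite{OR}. Indeed, in that case $\rho\in C^2$ and $\Psi\in C^1$. Step 2 of Proposition~\ref{local} gives $\Psi'=\Psi(\rho'-\beta^2)/\rho$ on $J$, so $\Psi$ is of class $C^2$ there before identity \eqref{key} is needed.
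\end{remark}

\end{document}
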